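\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ks}{K_{\sin}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title{Conditional measures of the sine point process:\\
a criterion for universality and the exact rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditioned on its points outside $[-R,R]$, the sine process becomes an
orthogonal polynomial ensemble. Kuijlaars and Mi\~na-D\'iaz showed that its
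kernel $K_R$ tends to the sine kernel. We prove an estimate for $K_R$ that
holds, with an absolute constant, for every exterior configuration and every
number of particles. It yields a necessary and sufficient condition for
convergence and an explicit second term. For the sine process we find the
limit law of the error, and we show that its almost sure upper envelope is
exactly $\sqrt{2\log\log R}/(2\pi R)$.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

The sine process is the determinantal point process on $\R$ with kernel
\[ \Ks(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}. \]
By a theorem of Ghosh \cite{Ghosh}, the part of a typical configuration $X$
outside $[-R,R]$ determines $N(R)=\#(X\cap[-R,R])$. Bufetov \cite{Buf} showed
that, given this part, the $N(R)$ remaining points form the orthogonal
polynomial ensemble for the weight
\begin{equation}\label{rho}
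\rho_R(t)=\prod_{p\in X,\ |p|>R}\Big(1-\frac tp\Big)^2,\qquad t\in[-R,R].
\end{equation}
Throughout, sums and products over $X$ are principal values. Let $K_R$ be the
kernel of this ensemble. Bufetov asked whether $K_R\to\Ks$, and the answer is
the following deterministic result.

\begin{theorem}[Kuijlaars and Mi\~na-D\'iaz {\cite[Theorem 1.3]{KM}}]\label{thm:KM}
Let $X=\{\dots<p_{-1}<0\le p_0<\dots\}$. If $\sum_{p\ne0}1/p$ converges and
$p_n/n\to1$ as $n\to\pm\infty$, then $K_R\to\Ks$ locally uniformly.
\end{theorem}

The proof squeezes $\rho_R$ between two regular weights and applies
Lubinsky's comparison method \cite{Lub}. It gives no rate, and it does not
tell whether the hypothesis is needed. We settle both points.

Molag and Stevens \cite{MS} proved the analogue of Theorem \ref{thm:KM} for
the Bessel process. The conditional measures of $\mathrm{Sine}_\beta$ were
found in \cite{DHLM}, and Assiotis \cite{Ass} showed that they characterize
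it among stationary processes of finite energy. Weights generated by frozen
particles were used earlier in \cite{ERSY}, together with the universality
theorem of Levin and Lubinsky \cite{LL}. Error bounds for regular analytic
external fields come from the Riemann--Hilbert method \cite{DKMVZ}. The result
closest to our main estimate is due to Kriecherbauer, Schubert, Sch\"uler and
Venker \cite[Theorem 1.3]{KSSV}. It concerns convex fields with two soft
edges, and is uniform in a neighborhood of a given field. It does not cover
\eqref{rho}, whose zeros may come arbitrarily close to $\pm R$, and for which
the edges may be hard, soft, or in transition.

\subsection{Notation and statement of main results}

For a weight $w$ on a compact interval $I$, let $\cH\subset L^2(I)$ be the
space of functions $P\sqrt w$, with $P$ a real polynomial of degree less than
$N$. Its reproducing kernel is denoted by $K_N(x,y;w)$, so that
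$K_R(x,y)=K_{N(R)}(x,y;\rho_R)$.

We call a locally finite set $X\subset\R$ \emph{admissible} if
$\sum_{p\neq0}p^{-2}$ and $\sum_{p\ne0}p^{-1}$ converge. This says exactly that
\eqref{rho} converges to a positive function, as one sees by considering $t$
and $-t$ together.

\begin{theorem}\label{thm:iff}
For an admissible $X$ the following are equivalent as $R\to\infty$.
\begin{enumerate}
\item[(a)] $K_R\to\Ks$ locally uniformly.
\item[(b)] $K_R(0,0)\to1$.
\item[(c)] $N(R)/R\to2$.
\item[(d)] $X$ is doubly infinite and $p_n/n\to1$ as $n\to\pm\infty$.
\end{enumerate}
If they hold, then $K_R-\Ks\to0$ uniformly for $|x|,|y|\le(1-\varepsilon)R$,
for each $\varepsilon>0$, and
\begin{equation}\label{never}
\liminf_{R\to\infty}\,R\max_{0\le x\le1}|K_R(x,x)-1|\ge\frac1{2\pi}.
\end{equation}
\end{theorem}

The second term of $K_R$ involves two linear statistics of $X$,
\begin{align*}
\xi_R&=2N(R)-2\pi R+2\sum_{|p|>R}\Big(1-\sqrt{1-R^2/p^2}\Big),\\
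\vartheta_R&=\pi N(R)+2\sum_{|p|>R}\arcsin(R/p).
\end{align*}

\begin{theorem}\label{thm:exp}
Suppose that $p_n=n+O(|n|^\gamma)$ with $0\le\gamma<1$.
\begin{enumerate}
\item[(a)] There is $C=C(X,\gamma)$ such that for large $R$ and $\ell\ge CR^\gamma$,
\[ |K_R(x,y)-\Ks(x,y)|\le CR^\gamma/\ell,\qquad |x|,|y|\le R-\ell. \]
\item[(b)] Uniformly for $x,y$ in compact sets,
\begin{multline}\label{expansion}
K_R(x,y)=\Ks(x,y)+\frac{\xi_R\cos\pi(x-y)-\cos(\pi(x+y)+\vartheta_R)}{2\pi R}\\
+O\big(R^{-3(1-\gamma)/2}\big).
\end{multline}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sine}
Let $X$ be the sine process, and let $L>0$.
\begin{enumerate}
\item[(a)] Almost surely, Theorem \ref{thm:exp} applies with every
$\gamma\in(0,1)$. Thus \eqref{expansion} holds with remainder
$O(R^{-3/2+\varepsilon})$ for every $\varepsilon>0$.
\item[(b)] In $C([-L,L]^2)$, the function $2\pi R(K_R-\Ks)$ converges in law to
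\[ \xi\cos\pi(x-y)-\cos(\pi(x+y)+\vartheta), \]
where $\xi$ is standard normal, $\vartheta$ is uniform on $[0,2\pi]$, and the
two are independent.
\item[(c)] Almost surely,
\[ \limsup_{R\to\infty}\frac{R}{\sqrt{2\log\log R}}
\max_{|x|,|y|\le L}|K_R(x,y)-\Ks(x,y)|=\frac1{2\pi}. \]
\end{enumerate}
\end{theorem}

All three theorems rest on one non-asymptotic estimate. We say that an
external field $V$ on $I$ is of \emph{Pick type} if
\begin{equation}\label{pick}
V'(z)=c_0+c_1z+2\int\Big(\frac1{p-z}-\frac p{1+p^2}\Big)d\nu(p),
\end{equation}
where $c_0\in\R$, $c_1\ge0$, and $\nu$ is a positive measure on $\R$ whose
support is disjoint from $I$, with $\int(1+p^2)^{-1}d\nu<\infty$. For every
admissible $X$, the field $-\log\rho_R$ is of Pick type on $[-R,R]$.

Let $\mu$ be the equilibrium measure of mass $N$, which minimizes
$\iint\log|x-t|^{-1}d\mu\,d\mu+\int V\,d\mu$ among positive measures of that
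mass on $I$. As $V$ is convex, its support is an interval $[a,b]$
\cite[Section IV.1]{ST}. Let $\psi$ be its density, and put
\[ \phi(x)=\pi\int_a^x\psi,\qquad d(x)=\frac{(x-a)(b-x)}{b-a},\qquad
s(x)=\log\frac{x-a}{b-x}. \]
Up to a factor of at most $2$, $d(x)$ is the distance from $x$ to $\{a,b\}$.
With $\tau=(s(x)-s(y))/4$, we define on $(a,b)^2$
\begin{equation}\label{M}
M(x,y)=\frac{\cosh\tau\,\sin(\phi(x)-\phi(y))-\sinh\tau\,\cos(\phi(x)+\phi(y))}{\pi(x-y)}.
\end{equation}

\begin{theorem}\label{thm:unif}
There is an absolute constant $C$ such that for every compact interval $I$,
every $V$ of Pick type on $I$, every $N\ge1$ and all $x,y\in(a,b)$,
\begin{equation}\label{unif}
|K_N(x,y;e^{-V})-M(x,y)|\le
C\,\frac{\big[(1+d(x)\psi(x))(1+d(y)\psi(y))\big]^{-1/6}}{\sqrt{d(x)d(y)}}.
\end{equation}
In particular,
\begin{equation}\label{unif2}
\bigg|K_N(x,y;e^{-V})-\frac{\sin\big(\pi\int_y^x\psi\big)}{\pi(x-y)}\bigg|
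\le\frac{C}{\sqrt{d(x)d(y)}}.
\end{equation}
\end{theorem}

Since $M(x,x)=\psi(x)-\cos(2\phi(x))/(4\pi d(x))$, the order of the bound
\eqref{unif2} cannot be improved. We make no such claim for the remainders in
\eqref{expansion} and \eqref{unif}. The kernel $M$ is the usual bulk
approximation, and appears in an equivalent form in \cite{KSSV}. What is new
is that the constant does not depend on the field.

\subsection{Outline of the proof}

Let $t(\sigma)=(a+be^\sigma)/(1+e^\sigma)$ be the inverse of $s$. Then
$t'(\sigma)=d(t(\sigma))$ and
\begin{equation}\label{moeb}
\frac{t'(\sigma)t'(\sigma')}{(t(\sigma)-t(\sigma'))^2}
=\frac1{4\sinh^2((\sigma-\sigma')/2)}.
\end{equation}
In the coordinate $\sigma$, the measure $\mu$ has density
$\lambda(\sigma)=(d\psi)(t(\sigma))$. With an absolute constant $c_*>0$, to be
fixed in Section \ref{sec:lemma}, we set
\[ \eta(\sigma)=e^{-c_*\lambda(\sigma)},\qquad
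\cE(x)=\int_\R\eta(\sigma)e^{-|\sigma-s(x)|/2}d\sigma. \]
Let $M_y=M(\cdot,y)$, extended by zero to $I$. Inner products and norms are
those of $L^2(I)$. In Sections \ref{sec:rep}--\ref{sec:unif}, all constants
$C,c>0$ are absolute.

\begin{proposition}\label{prop:rep}
Let $x,y\in(a,b)$.
\begin{enumerate}
\item[(a)] $\langle F,M_y\rangle=F(y)$ for every $F\in\cH$.
\item[(b)] $|\langle M_x,M_y\rangle-M(x,y)|\le C\sqrt{\cE(x)\cE(y)/(d(x)d(y))}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:approx}
For each $y\in(a,b)$ there is $F_y\in\cH$ with
$\|F_y-M_y\|^2\le C\cE(y)/d(y)$.
\end{proposition}

So $M_y$ reproduces $\cH$ exactly and almost belongs to it. Projecting onto
$\cH$ gives Theorem \ref{thm:unif}, and no analysis at the edges is needed.
This scheme is familiar for Bergman kernels \cite{BBS}. We build $F_y$ from
polynomials with zeros at quantiles of $\mu$, a classical device in weighted
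approximation \cite{Tot}.

The propositions are proved in Sections \ref{sec:rep} and \ref{sec:approx},
and the theorems in Sections \ref{sec:unif}--\ref{sec:sine}. The appendix
contains the facts on the sine process that we use.

\section{Proof of Proposition \ref{prop:rep}}\label{sec:rep}

\subsection{Preliminaries}

Let $w=e^{-V}$ and $g(z)=\int\log(z-t)d\mu(t)$. Since $N$ is an integer, $e^g$
is analytic off $[a,b]$. By the variational conditions \cite[Theorem I.1.3]{ST}
we may add a constant to $V$ so that $\Xi:=V/2-\Re g$ is zero on $[a,b]$ and
non-negative on $I$. Inversion of the finite Hilbert transform gives
\begin{equation}\label{H}
\begin{aligned}
\psi(x)&=\frac{H(x)}{\pi\sqrt{(x-a)(b-x)}},\\
H(x)&=N+\frac1{2\pi}\pv\!\int_a^b\frac{V'(t)\sqrt{(t-a)(b-t)}}{t-x}dt .
\end{aligned}
\end{equation}
Let $q(z)=\sqrt{(z-a)(z-b)}$, with $q(z)\sim z$ at infinity, and put
\[ k_z(p)=\frac{q(p)}{p-z}\quad(p\in\R\setminus[a,b]),\qquad
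k_z(p)=0\quad(p\in[a,b]). \]
By partial fractions, a term $2/(p-t)$ in $V'(t)$ contributes $1-k_x(p)$ to
$H(x)$. Hence \eqref{pick} gives
\begin{equation}\label{Hrep}
H(z)=l(z)-\frac{c_1}2z^2-\int\big(k_z(p)-l_p(z)\big)d\nu(p),
\end{equation}
with real affine functions $l$ and $l_p$. For $w=\rho_R$ this reads
\begin{equation}\label{Hsum}
H(z)=N+\sum_{|p|>R}(1-k_z(p)).
\end{equation}
By \eqref{Hrep}, $H$ is analytic off the support of $\nu$ and concave on $I$.
It is non-negative on $[a,b]$, and therefore positive on $(a,b)$. Comparing
boundary values we get $g'=V'/2+H/q$, so $\Xi'=-H/q$ on $I\setminus[a,b]$.
Since $\Xi\ge0$,
\begin{equation}\label{soft}
H(e)=0\quad\text{if $e\in\{a,b\}$ is an interior point of $I$.}
\end{equation}
We also record that, for $z\in[a,b]$ or $z\notin\R$,
\begin{equation}\label{leb}
\pv\!\int_\R(1-k_z(p))\,dp=\pi\sqrt{(z-a)(b-z)}.
\end{equation}
To check this, reduce to $[a,b]=[-1,1]$, pair $p$ with $-p$, and substitute
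$y=\sqrt{p^2-1}$.

\subsection{A lemma}\label{sec:lemma}

The map $t$ sends the strip $0<\Im\sigma<\pi$ onto the upper half-plane. So
$\lambda$ and $\Phi=\phi\circ t$ are analytic for $|\Im\sigma|<\pi$, and
$\Phi'=\pi\lambda$.

\begin{lemma}\label{lem:eq}
\begin{enumerate}
\item[(a)] On $\R$ we have $|(\log\lambda)'|\le3/2$. If $\sigma'\le\sigma\le0$ or
$0\le\sigma\le\sigma'$, then
$\lambda(\sigma')\le4e^{-|\sigma-\sigma'|/2}\lambda(\sigma)$.
\item[(b)] For $\sigma\in\R$ and $0\le v\le\pi/4$,
\[ \Im\Phi(\sigma+iv)\ge cv\lambda(\sigma),\qquad
|\Phi(\sigma+iv)-\Phi(\sigma)|\le C\lambda(\sigma). \]
\item[(c)] If $x\in I\setminus[a,b]$ and $\sigma=\log\frac{x-a}{x-b}$, then
$\Xi(x)\ge c\lambda(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Im z>0$ and $e\in\{a,b\}$. By \eqref{Hrep},
\[ \Im\frac{H(z)}{z-e}=-\Im z\,\bigg(\frac{H(e)}{|z-e|^2}+\frac{c_1}2
+\int\frac{q(p)}{p-e}\,\frac{d\nu(p)}{|p-z|^2}\bigg)\le0. \]
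In particular $H(z)\neq0$, since a non-constant analytic function is open. Put
$\alpha=\arg(z-a)$ and $\beta=-\arg(b-z)$. The inequalities for $e=a$ and $e=b$
give $-\beta\le\arg H(z)\le\alpha$. If $z=t(\sigma)$, then
$\Im\sigma=\alpha+\beta$ and
\begin{equation}\label{lam}
\lambda(\sigma)=\frac{H(z)\sqrt{(z-a)(b-z)}}{\pi(b-a)}=\frac{H(z)}{2\pi\cosh(\sigma/2)}.
\end{equation}
It follows that $|\arg\lambda(\sigma)|\le\frac32|\Im\sigma|$ for $|\Im\sigma|<\pi$.

The Cauchy--Riemann equations now give the first claim in (a). The gradient
estimate for bounded harmonic functions gives $|(\log\lambda)'|\le C$ for
$|\Im\sigma|\le\pi/4$. So for $0\le v\le\pi/4$ the modulus of
$\lambda(\sigma+iv)$ is comparable to $\lambda(\sigma)$, and its argument is at
most $3\pi/8$ in absolute value. Integrating $\Phi'=\pi\lambda$ vertically, we
obtain (b).

By concavity, $H(x)/(b-x)$ is non-decreasing on $[a,b)$. Thus $H(x')\le2H(x)$
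for $a\le x'\le x\le(a+b)/2$. Together with \eqref{lam} and symmetry, this
completes (a).

For (c), say $x>b$. By \eqref{soft} and concavity, $H(t)\le h(b-t)$ on $I$,
where $h=-H'(b)>0$. The number $\delta=b-t(\sigma)$ is smaller than both $x-b$
and $b-a$. Therefore
\[ \lambda(\sigma)\le\frac{h\delta^{3/2}}{\pi\sqrt{b-a}},\qquad
\Xi(x)=-\int_b^x\frac Hq\ge\int_b^{b+\delta}\frac{h\sqrt{t-b}}{\sqrt{2(b-a)}}dt
=\frac{\sqrt2\,h\delta^{3/2}}{3\sqrt{b-a}}.\qedhere \]
\end{proof}

We fix $c_*$ so small that, in the notation of the lemma,
\begin{equation}\label{eta}
|e^{2i\Phi(\sigma+i\pi/4)}|\le\eta(\sigma),\qquad e^{-2\Xi(x)}\le\eta(\sigma).
\end{equation}

\subsection{Proof of Proposition \ref{prop:rep} (a)}

\begin{proof}
For $\kappa=\pm\frac14$ put $u_\kappa=e^{-\kappa s}\cos(\phi-\pi\kappa)$,
abbreviated to $u_\pm$. Then \eqref{M} becomes
\begin{equation}\label{MCD}
M(x,y)=\frac{u_+(x)u_-(y)-u_-(x)u_+(y)}{\pi(x-y)}.
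\end{equation}
Let $F=P\sqrt w\in\cH$. The function
$(-1)^NP(z)e^{-g(z)}\big(\frac{z-a}{z-b}\big)^\kappa$ is analytic off $[a,b]$,
vanishes at infinity, and has at most fourth root singularities at $a$ and
$b$. Its boundary values from above and below are
$Fe^{\kappa s}e^{\pm i(\phi-\pi\kappa)}$. It is the Cauchy transform of its
jump, and so the Sokhotski--Plemelj formula with $\kappa=\mp\frac14$ gives
\[ \pm\frac1\pi\pv\!\int_a^b\frac{F(x)u_\pm(x)}{x-y}dx
=F(y)e^{\mp s(y)/4}\cos\big(\phi(y)\pm\tfrac\pi4\big). \]
Multiply by $u_\mp(y)$ and add the two identities. The right-hand sides sum to
$F(y)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rep} (b)}

\begin{proof}
Put $\widetilde M(\sigma,s)=\sqrt{t'(\sigma)t'(s)}\,M(t(\sigma),t(s))$. By
\eqref{moeb},
\[ \widetilde M(\sigma,s)=\frac{e^{i\Phi(\sigma)}A_s(\sigma)-e^{-i\Phi(\sigma)}A_s^*(\sigma)}{2i},
\quad
A_s(\sigma)=\frac1{4\pi}\bigg(\frac{e^{-i\Phi(s)}}{\sinh\frac{\sigma-s}4}
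-\frac{ie^{i\Phi(s)}}{\cosh\frac{\sigma-s}4}\bigg), \]
where $A_s^*(\sigma)=\overline{A_s(\bar\sigma)}$. With $s=s(x)$ and $s'=s(y)$,
\[ \sqrt{d(x)d(y)}\,\langle M_x,M_y\rangle
=\Im\pv\!\int_\R e^{i\Phi(\sigma)}A_s(\sigma)\widetilde M(\sigma,s')d\sigma. \]
We move the contour to $\R+i\pi/4$. This is allowed because $|e^{2i\Phi}|\le1$
in between, so that the integrand decays exponentially. The only pole is at
$s$, with residue $\widetilde M(s,s')/\pi$. The right-hand side becomes
\[ \widetilde M(s,s')-\frac12\Re\int_{\R+i\pi/4}e^{2i\Phi}A_sA_{s'}\,d\sigma
+\frac12\Re\int_{\R+i\pi/4}A_sA_{s'}^*\,d\sigma. \]
We have $A_s(\sigma+2\pi i)=-A_s^*(\sigma)$ and
$A_s^*(\sigma+2\pi i)=A_s(\sigma)$. Hence $A_sA_{s'}^*$ is purely imaginary on
$\R+i\pi$. It has no poles for $0<\Im\sigma<2\pi$, so the last term is zero.
By \eqref{eta} and the Cauchy--Schwarz inequality, the middle term is bounded by
\[ C\int_\R\eta(\sigma)e^{-|\sigma-s|/4-|\sigma-s'|/4}d\sigma
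\le C\sqrt{\cE(x)\cE(y)}.\qedhere \]
\end{proof}

\section{Proof of Proposition \ref{prop:approx}}\label{sec:approx}

\subsection{A lemma}

For $\kappa=\pm\frac14$, the function $u_\kappa$ has exactly $N$ zeros $t_j$ in
$(a,b)$, given by $\phi(t_j)=\pi(j-\frac12+\kappa)$. Let
$P_\kappa(x)=\prod_j(x-t_j)$.

\begin{lemma}\label{lem:disc}
On $(a,b)$ we have $P_\kappa\sqrt w=2(-1)^Nu_\kappa e^{B_\kappa\circ s}$, where
$B_\kappa$ is real and, for all $s,s'\in\R$,
\begin{gather}
|B_\kappa'(s)|\le C\int_\R\eta(\sigma)e^{-|\sigma-s|}d\sigma,\label{B1}\\
|B_\kappa(s')-B_\kappa(s)-\kappa(s'-s)|\le\tfrac14|s'-s|+C.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Sigma=t(\R+i\pi/4)$, a circular arc from $a$ to $b$. In the lens between
$[a,b]$ and $\Sigma$, the function $E=e^{2i(\phi-\pi\kappa)}$ satisfies
$|E|<1$. It is continuous on the closure, and equals $-1$ only at the $t_j$.
Thus $\Lambda=\log(1+E)$ is analytic in the lens, with logarithmic
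singularities at the $t_j$. On $(a,b)$,
\[ n(t):=\#\{j:t_j\le t\}-\mu([a,t])=-\kappa-\tfrac1\pi\Im\Lambda(t). \]
For $z$ in the lens, integration by parts gives
\[ \log\big(P_\kappa(z)e^{-g(z)}\big)=\int_a^b\frac{n(t)}{z-t}dt
=-\kappa\log\frac{z-a}{z-b}+\frac1{2\pi i}\int_a^b\frac{\Lambda(t)-\overline{\Lambda(t)}}{t-z}dt. \]
Deform the integral of $\Lambda$ to $\Sigma$, which produces the residue
$\Lambda(z)$, and that of $\overline\Lambda$ to the conjugate arc. Now let
$z\to x\in(a,b)$ and take real parts. We get
\[ |P_\kappa(x)|\sqrt{w(x)}=2|u_\kappa(x)|e^{B_\kappa(s(x))},\qquad
B_\kappa(s(x))=\frac1\pi\Im\int_\Sigma\frac{\Lambda(t)}{t-x}dt. \]
As $P_\kappa$ and $u_\kappa$ have the same simple zeros, the stated identity
follows. We write $\Lambda(\sigma)$ for the value at $t(\sigma+i\pi/4)$. By
\eqref{moeb},
\begin{equation}\label{Bprime}
B_\kappa'(s)=\frac1\pi\Im\int_\R\frac{\Lambda(\sigma)\,d\sigma}
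{4\sinh^2\big(\frac{\sigma-s}2+\frac{i\pi}8\big)}.
\end{equation}

By Lemma \ref{lem:eq} (a) and (b), $\Phi(\sigma+i\pi/4)$ is within
$C\lambda(\sigma)$ of $0$ if $\sigma\le0$, and of $\pi N$ if $\sigma\ge0$. So on
$\Sigma$ we have both $|E-e^{-2\pi i\kappa}|\le C\lambda$ and $|E|\le\eta$. Since
$e^{-2\pi i\kappa}=\mp i$, the first bound for small $\lambda$ and the second
for all other $\lambda$ show that $|1+E|\ge c$. Consequently
\begin{equation}\label{Lam}
|\Lambda|\le C\eta,\qquad|\Im\Lambda+\pi\kappa|\le C\lambda\qquad\text{on }\Sigma.
\end{equation}
The first inequality and \eqref{Bprime} give \eqref{B1}.

Next let $s<s'$. Integrating \eqref{Bprime}, and using
$\coth(\frac v2+\frac{i\pi}8)=\sgn v+O(e^{-|v|})$, we find
\[ B_\kappa(s')-B_\kappa(s)=-\frac1\pi\int_s^{s'}\Im\Lambda(\sigma)d\sigma+O(1). \]
Let $J=\{\sigma\in\R:\lambda(\sigma)\le1\}$. By Lemma \ref{lem:eq} (a), applied
on each half-line, $\int_J\lambda\le C$ and $\int_{\R\setminus J}\lambda^{-1}\le C$.
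So \eqref{Lam} shows that $\Im\Lambda+\pi\kappa\mathbf 1_J$ has $L^1$ norm at
most $C$. Hence $B_\kappa(s')-B_\kappa(s)=\kappa|J\cap[s,s']|+O(1)$, which implies
\eqref{B2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

\begin{proof}
Let $s=s(y)$. Let $U_\kappa=c_\kappa P_\kappa\sqrt w$, with $c_\kappa$ chosen so that
\[ U_\kappa(x)=u_\kappa(x)e^{B_\kappa(s+v)-B_\kappa(s)},\qquad x=t(s+v). \]
In particular $U_\kappa(y)=u_\kappa(y)$, and therefore
\[ F_y(x)=\frac{U_+(x)u_-(y)-U_-(x)u_+(y)}{\pi(x-y)} \]
belongs to $\cH$.

We first work on $(a,b)$. Put $\beta(v)=\int\eta(\sigma)e^{-|\sigma-s-v|}d\sigma$.
By Lemma \ref{lem:disc} and the inequality
$|e^A-e^{A'}|\le|A-A'|\max(e^A,e^{A'})$,
\begin{equation}\label{U}
|U_\kappa(x)|\le Ce^{-\kappa s+|v|/4},\qquad
|U_\kappa(x)-u_\kappa(x)|\le Ce^{-\kappa s+|v|/4}\Big|\int_0^v\beta\Big|.
\end{equation}
Since $|u_{-\kappa}(y)|\le e^{\kappa s}$, formulas \eqref{MCD} and \eqref{moeb} give
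\begin{equation}\label{inside}
\int_a^b(F_y-M_y)^2dx\le\frac C{d(y)}\int_\R\frac{e^{|v|/2}}{\sinh^2(v/2)}
\Big(\int_0^v\beta\Big)^2dv.
\end{equation}
As $\eta\le1$, we have $\beta^2\le2\beta$. Thus $\beta(v)^2\le C\cE(y)$ for
$|v|\le1$, and $\int\beta(v)^2e^{-|v|/2}dv\le C\cE(y)$. The first bound handles
$|v|\le1$ in \eqref{inside}. The second handles $|v|>1$, because
\[ \int_\R e^{-|v|/2}\Big(\int_0^v\beta\Big)^2dv\le16\int_\R e^{-|v|/2}\beta(v)^2dv \]
by Young's convolution inequality on each half-line. So \eqref{inside} is at
most $C\cE(y)/d(y)$.

It remains to estimate $F_y$ on $I\setminus[a,b]$. Let
$\zeta=\log\frac{z-a}{z-b}$. Since $|\Im\zeta|<\pi$, the modulus of
$\cosh\frac{\zeta-s}4$ is comparable to $e^{|\Re\zeta-s|/4}$. The function
$c_\kappa P_\kappa e^{-g}/\cosh\frac{\zeta-s}4$ is bounded and analytic on
$\overline{\mathbb C}\setminus[a,b]$. By \eqref{U} and the maximum principle,
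its modulus is at most $Ce^{-\kappa s}$. With $\sigma=\log\frac{x-a}{x-b}$ and
\eqref{eta}, this yields
\[ F_y(x)^2\le\frac{Ce^{|\sigma-s|/2}\eta(\sigma)}{(x-y)^2},\qquad x\in I\setminus[a,b]. \]
Here $x=t(\sigma+i\pi)$, so \eqref{moeb} gives
$(x-y)^{-2}|dx|=|d\sigma|/(4d(y)\cosh^2\frac{\sigma-s}2)$. The integral of
$F_y^2$ over $I\setminus[a,b]$ is therefore at most $C\cE(y)/d(y)$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:unif}}\label{sec:unif}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cH$. By Proposition
\ref{prop:rep} (a), $\Pi M_y=K_N(\cdot,y;w)$. Hence
\[ K_N(x,y;w)=\langle M_x,M_y\rangle-\langle M_x-\Pi M_x,M_y-\Pi M_y\rangle. \]
Since $\|M_y-\Pi M_y\|\le\|M_y-F_y\|$, the two propositions give
\begin{equation}\label{master}
|K_N(x,y;w)-M(x,y)|\le C\sqrt{\frac{\cE(x)\cE(y)}{d(x)d(y)}}.
\end{equation}
By Lemma \ref{lem:eq} (a), with $\lambda_0=d(x)\psi(x)$,
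\[ \cE(x)\le2\int_0^\infty\exp\big(-c_*\lambda_0e^{-3v/2}-v/2\big)dv
\le C(1+\lambda_0)^{-1/3}. \]
This proves \eqref{unif}. Finally, $x-y=2\sqrt{d(x)d(y)}\sinh2\tau$, and both
$(\cosh\tau-1)/\sinh2\tau$ and $\sinh\tau/\sinh2\tau$ are bounded. So
\eqref{unif2} follows from \eqref{M}.
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

From now on $I=[-R,R]$ and $w=\rho_R$, and constants may depend on $X$.

\subsection{A lemma}

Put $\epsilon(R)=\sum_{|p|>R}1/p$, which tends to $0$. Summation by parts gives
\begin{equation}\label{kron}
\sum_{|p|\le R}\sgn p=\int_0^R\epsilon(t)dt-R\epsilon(R)=o(R).
\end{equation}
Let $\nu_R=R^{-1}\sum_{p\in X}\delta_{p/R}$. If $N(R)=O(R)$, this family is
vaguely precompact as $R\to\infty$. Its limit points $\nu$ satisfy
$\nu([-t,t])\le Ct$, and are even by \eqref{kron}. Convergence extends to
continuous test functions that are $O(p^{-2})$. We will use the function
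\[ f(u)=1\quad(|u|\le1),\qquad f(u)=1-\sqrt{1-u^{-2}}\quad(|u|>1), \]
whose integral is $\pi$ by \eqref{leb}.

\begin{lemma}\label{lem:limit}
Let $X$ be admissible with $N(R)=O(R)$. Suppose that $R_j\to\infty$, that
$\nu_{R_j}\to\nu$ with $\nu(\{1\})=0$, and that $N_j/R_j\to m\in(0,\infty)$. Put
$\Gamma(r)=m+\int_{|p|>1}f(p/r)d\nu(p)$. Then
\[ \lim_{j\to\infty}K_{N_j}(0,0;\rho_{R_j})=\min_{0<r\le1}\frac{\Gamma(r)}{\pi r}. \]
Moreover, every limit point of $(a_j,b_j)/R_j$ has the form $(-r,r)$, where $r$
is a minimizer.
\end{lemma}

\begin{proof}
Write $(a_j,b_j)/R_j=(\alpha_j-\ell_j,\alpha_j+\ell_j)$. Passing to a subsequence,
we assume that $\alpha_j\to\alpha$ and $\ell_j\to r$. The increasing functions
\[ v_j(u)=\tfrac12V_j'(R_ju)=\epsilon(R_j)+\int_{|p|>1}\frac{u\,d\nu_{R_j}(p)}{p(p-u)} \]
converge locally uniformly on $(-1,1)$ to
$v(u)=\int_{|p|>1}u(p^2-u^2)^{-1}d\nu(p)$. This function is odd, and it is either
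strictly increasing or identically zero. At the endpoints, \eqref{H} reads
\begin{equation}\label{ends}
\frac{H_j(R_j(\alpha_j\pm\ell_j))}{R_j}=\frac{N_j}{R_j}\mp\frac{\ell_j}\pi
\int_0^\pi v_j(\alpha_j+\ell_j\cos\theta)(1\pm\cos\theta)d\theta.
\end{equation}

Suppose that $\alpha>0$. For large $j$ we have $a_j/R_j\ge\alpha-1$, so
$H_j(a_j)=0\le H_j(b_j)$ by \eqref{soft}. Subtracting the identities
\eqref{ends}, we find $\int_0^\pi v_j(\alpha_j+\ell_j\cos\theta)d\theta\le0$. By
monotonicity and $r\le1-\alpha$, this gives
$\int_0^\pi v(\alpha/2+r\cos\theta)d\theta\le0$, which forces $v\equiv0$. Then
$v_j\ge v_j(\alpha-1)=o(1)$ on the rescaled support. So \eqref{ends} gives
$\liminf H_j(a_j)/R_j\ge m$, a contradiction. The case $\alpha<0$ is symmetric,
and hence $\alpha=0$.

With rescaled endpoints, $1-k_z(p)=(\alpha_j-z)/p+O(p^{-2})$. The first term
contributes $(\alpha_j-z)\epsilon(R_j)\to0$ to \eqref{Hsum} divided by $R_j$.
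Since $\nu$ is even, we obtain, locally uniformly for $|z|<1$,
\begin{equation}\label{hlim}
\frac{H_j(R_jz)}{R_j}\to h(z)=m+\int_{|p|>1}
\bigg(1-\frac{|p|\sqrt{p^2-r^2}}{p^2-z^2}\bigg)d\nu(p).
\end{equation}
If $r<1$ then $h(r)=0$ by \eqref{soft}. This excludes $r=0$. Direct computation
gives $h(0)=\Gamma(r)$ and $h(r-)=\Gamma(r)-r\Gamma'(r-)$. The latter number is
non-negative, and zero if $r<1$. As $\Gamma$ is convex on $(0,1]$,
\[ \Gamma(r')\ge\frac{r'}r\Gamma(r)+\Big(1-\frac{r'}r\Big)h(r-)\ge\frac{r'}r\Gamma(r),
\qquad 0<r'\le1. \]
So $r$ is a minimizer. Finally $\psi_j(0)\to h(0)/(\pi r)$ and $d_j(0)\to\infty$,
and \eqref{unif2} completes the proof.
\end{proof}

\subsection{Sufficiency}

By \eqref{kron}, conditions (c) and (d) are equivalent. If they hold, then
$\nu_R$ tends to Lebesgue measure and $m=2$. Thus
$\Gamma(r)\ge\int f(p/r)dp=\pi r$, with equality only for $r=1$. By Lemma
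\ref{lem:limit},
\begin{equation}\label{full}
a/R\to-1,\qquad b/R\to1.
\end{equation}
By \eqref{hlim} and \eqref{leb}, $\psi(Rz)\to1$ locally uniformly in the unit
disk. Now \eqref{unif2} gives uniform convergence for
$|x|,|y|\le(1-\varepsilon)R$, and in particular (a).

Cauchy's estimate gives $\psi'=o(1/R)$ on $[0,1]$. So by \eqref{unif},
\[ K_R(x,x)=\psi(0)-\frac{\cos(2\phi(0)+2\pi x)+o(1)}{2\pi R},\qquad0\le x\le1, \]
which proves \eqref{never}.

\subsection{Necessity}

Clearly (a) implies (b). We assume (b) and prove (c).

\emph{Step 1: $N(R)=O(R)$.} We have $\rho_R(t)\le e^{-2\epsilon(R)t}$, with
equality at $t=0$. Since $K_N(0,0;w)=\max_{F\in\cH}F(0)^2/\|F\|^2$, it follows
that $K_R(0,0)\ge K_N(0,0;e^{-2\epsilon(R)t})$, where $N=N(R)$. Suppose that
$N\ge R$ and $|\epsilon(R)|\le1$. For this linear field, \eqref{H} on $[-R,R]$
gives $H(x)=N-\epsilon(R)x\ge0$, so the support is all of $[-R,R]$. By
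\eqref{unif2}, $K_R(0,0)\ge(N-C)/(\pi R)$, and the claim follows.

\emph{Step 2: an equation for the limit points.} Let $\nu=\lim\nu_{R_j}$. For
$0<r\le t$ put
\[ G(r,t)=\frac1{\pi r}\bigg(\nu([-t,t])+\int_{|p|>t}f(p/r)d\nu\bigg),\qquad
D(r)=\frac1{\pi r}\int f(p/r)d\nu. \]
The function $D(r)=G(r,r)$ is continuous. Let $t>0$ with $\nu(\{t\})=0$. We
apply Lemma \ref{lem:limit} along the sequence $tR_j$.

First, $\nu([-t,t])>0$. Otherwise we could increase the number of particles to
$\lceil\delta tR_j\rceil$, which increases $K_N(0,0)$. This would give
$1\le\min_{r\le1}(\delta+Cr^2)/(\pi r)$ for every $\delta>0$, which is false. So
the lemma applies with $N_j=N(tR_j)$, and (b) yields
\begin{equation}\label{obst}
\min_{0<r\le t}G(r,t)=1.
\end{equation}
In particular $D\ge1$ on $(0,\infty)$.

\emph{Step 3: $D\equiv1$.} Suppose that $(r_1,r_2)$ is a component of the open
set $\{D>1\}$. Take $t\in(r_1,r_2)$ with $\nu(\{t\})=0$, and let $r$ attain the
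minimum in \eqref{obst}. Then
\[ 1=G(r,t)=D(r)+\frac1{\pi r}\int_{r<|p|\le t}(1-f(p/r))d\nu(p). \]
Both $D(r)-1$ and the integral are non-negative, so $D(r)=1$ and
$\nu((r,t])=0$. In particular $0<r\le r_1$. Letting $t\uparrow r_2$, we see that
$\nu((r_1,r_2))=0$.

If $r_2=\infty$, then $rD(r)$ is constant for $r>r_1$, contrary to $D\ge1$. If
$r_2<\infty$, then $r(D(r)-1)$ is convex on $[r_1,r_2]$, since $f(p/r)$ is convex
in $r\le|p|$. But it vanishes at both ends and is positive in between. This
contradiction shows that $D\equiv1$.

\emph{Step 4: Abel inversion.} Let $e(t)=\nu([-t,t])-2t=O(t)$. After an
integration by parts, $D\equiv1$ becomes
\[ \int_r^\infty\frac{e(t)\,dt}{t^2\sqrt{t^2-r^2}}=0,\qquad r>0. \]
Multiply by $r^{-1}(r^2-u^2)^{-1/2}$, integrate over $r>u$, and use
\[ \int_u^t\frac{dr}{r\sqrt{(r^2-u^2)(t^2-r^2)}}=\frac\pi{2ut}. \]
We obtain $\int_u^\infty e(t)t^{-3}dt=0$ for all $u>0$, so $e\equiv0$. Every limit
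point of $\nu_R$ is therefore Lebesgue measure, and (c) follows. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

\subsection{Preliminaries}

Let $\Delta$ be the right-continuous function with $\Delta(0)=0$ and
$d\Delta=\sum_{p\in X}\delta_p-dp$. The hypothesis is equivalent to
$|\Delta(p)|\le C(1+|p|)^\gamma$. Thus $X$ is admissible and \eqref{full} holds. We
take $R$ large and write $\delta=R^{\gamma-1}$ and $N=N(R)$. Define
\[ T(k)=\int_{-R}^Rk\,dp+k(R)\Delta(R)-k(-R)\Delta(-R-)+\int_{|p|>R}k'\Delta\,dp. \]
Let $k$ be integrable on $[-R,R]$, continuous for $|p|\ge R$, and a smooth
function of $1/p$ for $|p|>R$, including $p=\infty$, with $k'$ locally
integrable. Integration by parts gives
\[ Nk(\infty)+\sum_{|p|>R}(k(\infty)-k(p))=\pv\!\int_\R(k(\infty)-k)dp+T(k). \]
By \eqref{Hsum} and \eqref{leb}, therefore,
\begin{equation}\label{HT}
H(z)=\pi\sqrt{(z-a)(b-z)}+T(k_z).
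\end{equation}
Next, let $\omega=\mathbf 1_{[a,0]}$ on $[a,b]$, and elsewhere
\[ \omega(p)=\int_a^0\frac{k_x(p)\,dx}{\pi\sqrt{(x-a)(b-x)}}
=\frac2\pi\arctan\sqrt{\frac{-a(p-b)}{b(p-a)}}. \]
Divide \eqref{Hsum} and \eqref{leb} by $\pi\sqrt{(z-a)(b-z)}$ and integrate over
$(a,0)$. This gives
\[ \mu([a,0])=N\omega(\infty)+\sum_{|p|>R}(\omega(\infty)-\omega(p)),\qquad
\pv\!\int_\R(\omega(\infty)-\omega)dp=0. \]
Hence $\phi(0)=\pi T(\omega)$. Let $k_0^\circ$ and $\omega^\circ$ be the functions
$k_0$ and $\omega$ formed with $(-R,R)$ in place of $(a,b)$. The same computations
show that
\begin{equation}\label{xiT}
\xi_R=2T(k_0^\circ),\qquad\vartheta_R=2\pi T(\omega^\circ).
\end{equation}

\subsection{Proof of Theorem \ref{thm:exp} (a)}

\begin{proof}
Let $x\in[a,b]$ with $|x|<R$. For $|p|\le2R$ we have
$0\le k_x(p)\le\sqrt{3R/|p-x|}$. Off $[a,b]$, $k_x^2$ is a quadratic polynomial in
$1/(p-x)$. So the total variation of $k_x$ on $R\le|p|\le2R$ is at most a
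constant times its maximum there. For $|p|\ge2R$ we have $|k_x'|\le CR/p^2$. Thus
\begin{equation}\label{Tk}
T(k_x)=\int_{-R}^Rk_x\,dp+O\Big(R^\gamma\sqrt{R/(R-|x|)}\Big).
\end{equation}
If $b<R$, then $T(k_b)=H(b)=0$, whereas
$\int_b^Rk_b\ge2\sqrt{(b-a)(R-b)}$. Comparing with \eqref{Tk}, and arguing in the
same way at $a$, we get
\begin{equation}\label{gap}
R-b=O(R^\gamma),\qquad R+a=O(R^\gamma).
\end{equation}
Both terms in \eqref{Tk} are then $O(R^\gamma\sqrt{R/d(x)})$. By \eqref{HT},
\begin{equation}\label{psi1}
|\psi(x)-1|\le CR^\gamma/d(x),\qquad a<x<b.
\end{equation}
If $C$ in the statement is large enough, then $d\ge\ell/4$ on $[-R+\ell,R-\ell]$.
So (a) follows from \eqref{psi1} and \eqref{unif2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp} (b)}

\begin{proof}
Let $x,y$ stay in a compact set. By \eqref{psi1},
$\lambda(\sigma)\ge\frac14Re^{-|\sigma|}-CR^\gamma$. Splitting the integral that
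defines $\cE$ at $e^{-|\sigma|}=8C\delta$, we find $\cE(x)=O(\sqrt\delta)$. Hence
\eqref{master} gives
\begin{equation}\label{KM}
K_R(x,y)=M(x,y)+O(\delta^{3/2}).
\end{equation}

For $|p|>R$ we use the variable $u=R/p$, in which
$|\Delta(p)|\le CR^\gamma|u|^{-\gamma}$. Put $\alpha=-a/R$, $\beta=b/R$ and
$W=(1+\alpha u)(1-\beta u)\ge1-|u|$. Then
\[ k_z=\frac{\sqrt W}{1-uz/R},\qquad
\partial_u\omega=-\frac{\sqrt{\alpha\beta}}{\pi\sqrt W}. \]
For complex $|z|\le R/2$, $k_z$ is bounded and
$\partial_uk_z=O((1-|u|)^{-1/2})$. With \eqref{gap}, this gives
$T(k_z)=O(R^\gamma)$. So $\psi(z)=1+O(\delta)$ on that disk, and
$\psi'=O(\delta/R)$ on compact sets.

We now compare $k_0,\omega$ with $k_0^\circ,\omega^\circ$. On $[-R,R]$ the
differences are $O(\sqrt\delta)$, and they vanish outside a set of length
$O(R^\gamma)$. The functions $\partial_uk_0$ and $\partial_u\omega$ are
$O((1-|u|)^{-1/2})$, and their derivatives in $\alpha$ and $\beta$ are
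$O((1-|u|)^{-3/2})$. Since $\alpha,\beta=1-O(\delta)$, the $u$-derivatives of the
differences are bounded by
\[ C\min\big\{(1-|u|)^{-1/2},\ \delta(1-|u|)^{-3/2}\big\}. \]
So $T$ of either difference is $O(R^\gamma\sqrt\delta)=O(R\delta^{3/2})$. In view of
\eqref{HT}, \eqref{xiT} and $\xi_R=O(R^\gamma)$, we conclude that
\[ \psi(0)=1+\frac{\xi_R}{2\pi R}+O(\delta^{3/2}),\qquad
2\phi(0)=\vartheta_R+O(R\delta^{3/2}). \]
The ingredients of \eqref{M} thus satisfy
\begin{gather*}
\frac{\phi(x)-\phi(y)}{\pi(x-y)}=1+\frac{\xi_R}{2\pi R}+O(\delta^{3/2}),\\
\phi(x)+\phi(y)=\pi(x+y)+\vartheta_R+O(R\delta^{3/2}),\\
\cosh\tau=1+O(R^{-2}),\qquad\frac{\sinh\tau}{x-y}=\frac{1+O(\delta)}{2R}.
\end{gather*}
Inserting these in \eqref{KM}, and expanding the sine to first order, we arrive
at \eqref{expansion}.
\end{proof}

\section{Proof of Theorem \ref{thm:sine}}\label{sec:sine}

\subsection{Preliminaries}

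For a real $h\in L^1(\R)$, let $\hat h(k)=\int h(x)e^{-ikx}dx$ and
\[ \cS(h)=\sum_{p\in X}h(p)-\int h,\qquad
\|h\|_*^2=\frac1{4\pi^2}\int|k||\hat h(k)|^2dk. \]
This norm is invariant under dilations, and $\xi_R=\cS(2f(\cdot/R))$. The next
lemma is essentially known, see \cite{Sos,HR,Buf2}. We derive it in the appendix.

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(a)] $\E e^{\cS(h)}\le e^{\|h\|_*^2/2}$. Hence
$\mathbb P(|\cS(h)|>u)\le2e^{-u^2/(2\|h\|_*^2)}$.
\item[(b)] If $\hat h$ is smooth and supported in $[-B,B]$, then the moments of
$\cS(h)$ of order at most $2\pi/B$ are those of a centered Gaussian with variance
$\|h\|_*^2$.
\end{enumerate}
\end{lemma}

We need two facts about $f$:
\begin{equation}\label{fnorm}
\|2f\|_*=1,\qquad\|f(\cdot/r)-f\|_*\le C(\log r)^{1/4}\quad(1\le r\le e).
\end{equation}
For the first, note that $2\pi\|f\|_*^2$ is the Dirichlet integral of the harmonic
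extension of $f$ to the upper half-plane. That extension is $1-\Re\Psi$, where
$\Psi(z)=(\sqrt{z^2-1}-i)/z$. The map $\Psi$ is conformal onto the right half of
the unit disk, with inverse $2i\Psi/(1-\Psi^2)$. So the Dirichlet integral equals
the area $\pi/2$. For the second, the boundedness of the Hilbert transform on
$L^{3/2}$ gives $\|h\|_*^2\le C\|h\|_3\|h'\|_{3/2}$. It remains to observe that
$f'\in L^{3/2}$ and $\|f(\cdot/r)-f\|_3\le C(r-1)^{1/2}$.

For each $\varepsilon>0$, we can choose a real $h$ with
\begin{equation}\label{band}
\hat h\in C_c^\infty(\R\setminus\{0\}),\qquad\|h\|_*=1,\qquad\|2f-h\|_*\le\varepsilon.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sine} (a) and (b)}

\begin{proof}
The indicator of $(0,n]$ lies between two trapezoidal functions whose integrals
are $n+O(1)$ and whose squared norms are $O(\log n)$. The same holds for
$(-n,0]$. Lemma \ref{lem:stat} (a) and the Borel--Cantelli lemma show that almost
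surely $\Delta(p)=O(|p|^\gamma)$ at infinity, for every $\gamma>0$. This proves (a).

By Lemma \ref{lem:stat} (b), $\cS(h(\cdot/R))$ is asymptotically standard normal
for $h$ as in \eqref{band}. By Lemma \ref{lem:stat} (a), so is $\xi_R$. Next,
\eqref{xiT} and $R-\Delta(-R-)\in\mathbb Z$ give
\begin{align*}
\xi_R&=2\int_{|u|>1}\frac{\Delta(Ru)\,du}{u|u|\sqrt{u^2-1}},&
\vartheta_R&\equiv2\int_{|u|>1}\frac{\Delta(Ru)\,du}{|u|\sqrt{u^2-1}}\pmod{2\pi}.
\end{align*}
Replacing $X$ by $X-t$ changes $\Delta$ into $\Delta(\cdot+t)-\Delta(t)$. Extend the
two kernels by zero to $|u|\le1$. A shift by $t/R$ changes them by $O(R^{-1/2})$
in $L^1(|u|^\gamma du)$. Their integrals are $0$ and $\pi$, and
$-\Delta(t)\equiv t\pmod1$. Taking $\gamma<1/2$, we get almost surely
\[ \xi_R(X-t)=\xi_R(X)+o(1),\qquad
\vartheta_R(X-t)\equiv\vartheta_R(X)+2\pi t+o(1). \]
The sine process is translation invariant. So every limit law of
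$(\xi_R,\vartheta_R\bmod2\pi)$ is invariant under rotations of the second
coordinate, and must be the law of $(\xi,\vartheta)$. Now (b) follows from (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sine} (c)}

\begin{proof}
By (a), the maximum in the statement is $(|\xi_R|+O(1))/(2\pi R)$. We must show
that $\limsup|\xi_R|/\sqrt{2\log\log R}=1$. Fix a small $\varepsilon>0$.

\emph{Upper bound.} The process $t\mapsto\xi_{e^t}$ is continuous. By
\eqref{fnorm} and Lemma \ref{lem:stat} (a), its increments are sub-Gaussian for
the metric $C|t-t'|^{1/4}$. Dudley's inequality \cite[Theorem 8.1.6]{Ver} shows
that its oscillation on $[j\varepsilon,(j+1)\varepsilon]$ exceeds
$C\varepsilon^{1/4}(1+u)$ with probability at most $2e^{-u^2}$. We take
$u=\sqrt{2\log j}$. Also
\[ \mathbb P\big(|\xi_{e^{j\varepsilon}}|>(1+\varepsilon)\sqrt{2\log j}\big)
\le2j^{-(1+\varepsilon)^2}. \]
By the Borel--Cantelli lemma, the upper limit is at most
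$1+\varepsilon+C\varepsilon^{1/4}$.

\emph{Lower bound.} Take $h$ as in \eqref{band}, and $A>1$ such that $\hat h$ is
supported in $A^{-1/2}<|k|<A^{1/2}$. Put $Y_j=\cS(h(\cdot/A^j))$. By Lemma
\ref{lem:stat} (a), almost surely
\begin{equation}\label{close}
|\xi_{A^j}-Y_j|\le2\varepsilon\sqrt{\log j}\qquad\text{for all large }j.
\end{equation}
For large $n$, let $u=(1-\varepsilon)\sqrt{2\log n}$, $m=\lceil3\log n\rceil$ and
\[ \chi(y)=\bigg(\frac{\sin(y-u)}{y-u}\bigg)^{2m},\qquad W=\sum_{n<j\le2n}\chi(Y_j). \]
For $|y-u|\ge1$ we have $\chi(y)\le(\sin1)^{2m}\le1/n$. So $W>1$ implies that
$Y_j>u-1$ for some $j\in(n,2n]$. If $Z$ is standard normal, then
$\pi_n:=\E\chi(Z)\ge cm^{-1/2}e^{-(u+1)^2/2}$, and thus $n\pi_n\to\infty$.

Let $n<j<j'\le2n$. The two dilates of $h$ have disjoint spectra inside
$[-A^{-n},A^{-n}]$. By Lemma \ref{lem:stat} (b), the moments of $tY_j+t'Y_{j'}$ up
to order $2n$ are those of a centered Gaussian with variance $t^2+t'^2$. Taylor's
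formula gives, for $|t|,|t'|\le2m$,
\[ \big|\E e^{i(tY_j+t'Y_{j'})}-e^{-(t^2+t'^2)/2}\big|\le\frac{2(4m^2)^n}{n!}=o(n^{-2}). \]
Now $\chi(y)$ is the average of $e^{it(y-u)}$ with respect to a probability
measure on $|t|\le2m$. Hence $\E\chi(Y_j)=\pi_n+o(n^{-2})$ and
$\E\chi(Y_j)\chi(Y_{j'})=\pi_n^2+o(n^{-2})$. Since $0\le\chi\le1$,
\[ \E W=n\pi_n+o(1),\qquad\operatorname{Var}W\le n\pi_n+o(1). \]
By Chebyshev's inequality, $\mathbb P(W>1)\to1$. So almost surely $W>1$ for
infinitely many $n$. With \eqref{close} and $\log\log A^j\sim\log j$, the upper
limit is at least $1-3\varepsilon$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:stat}}

Let $\theta_1,\dots,\theta_n$ be the eigenangles of a Haar unitary matrix, and let
$Z_n=\sum_l\sum_{j\ne0}c_je^{ij\theta_l}$, where $\sum_jc_je^{ij\theta}$ is a smooth
real function. Put $v_n=\sum_j|j||c_j|^2$. We use two classical results.
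\begin{enumerate}
\item[(i)] $\E e^{Z_n}\le e^{v_n/2}$. Indeed, for a fixed symbol the left-hand side
is a normalized Toeplitz determinant. It increases with the dimension, and its
limit is given by the strong Szeg\H o theorem \cite[Chapters 2 and 6]{Sim}.
\item[(ii)] If $c_j=0$ for $|j|>J$, then the moments of $Z_n$ of order at most
$n/J$ are those of a centered Gaussian with variance $v_n$. This follows from
\cite[Theorem 2.1]{DE}.
\end{enumerate}
Let $h$ be a real Schwartz function, and take $c_j=n^{-1}\hat h(2\pi j/n)$. Then
$v_n\to\|h\|_*^2$. By Poisson summation, $Z_n$ is the centered linear statistic of
$h_n=\sum_lh(\cdot+ln)$ at the points $n\theta_l/2\pi\in[-n/2,n/2)$.

The correlation functions of these points are bounded by $1$ and tend to those of
the sine process. The functions $h_n\mathbf 1_{[-n/2,n/2)}$ are uniformly bounded
and tend to $h$ in $L^1$. Expanding $\E e^{zZ_n}$ in correlation functions, we get
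$\E e^{zZ_n}\to\E e^{z\cS(h)}$ locally uniformly for $z\in\mathbb C$. In particular,
all moments converge. So (ii) with $J=nB/2\pi$ gives part (b), and (i) gives
part (a) for Schwartz functions.

For general $h$ with $\|h\|_*<\infty$, approximate $h$ by Schwartz functions
simultaneously in $L^1$ and in $\|\cdot\|_*$. The statistics converge in mean,
and Fatou's lemma gives (a). \qed

\end{document}
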